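\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\renewcommand{\d}{\mathrm d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Coclosed G$_2$-structures with prescribed metric]{Coclosed G$_{\mathbf 2}$-structures inducing a prescribed Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

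\begin{document}

\begin{abstract}
We prove that every Riemannian metric on a closed spin 7-manifold is induced by a H\"older continuous coclosed G$_2$-structure, whose homotopy class can be prescribed. A single eigenvalue inequality describes the weak closure of the set of these structures and, up to a boundary, their cohomology classes. Then, we show that the metrics induced by smooth purely coclosed G$_2$-structures are dense among all metrics in the $C^\alpha$ topology for small $\alpha>0$, and nowhere dense for $\alpha>\frac12$. As an application, every metric on a closed spin 7-manifold is a uniform limit of metrics induced on minimal hypersurfaces of torsion-free $\Spin(7)$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A G$_2$-structure on a 7-manifold $M$ is a 3-form $\f$ modelled at each point on the cross product of the imaginary octonions. It determines a Riemannian metric $g_\f$, an orientation and a 4-form $\psi=*_\f\f$. It is called \emph{coclosed} when $\d\psi=0$, and \emph{purely coclosed} when
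\[
\d\psi=0,\qquad \f\W\d\f=0 .
\]
These are the classes $\mathcal W_1\oplus\mathcal W_3$ and $\mathcal W_3$ of Fern\'andez and Gray \cite{FG}. The second one describes the solutions with constant dilaton of the gravitino and dilatino equations in the G$_2$-Strominger system \cite{FI}.

\smallskip

Which metrics arise from such structures? For left-invariant structures on 2-step nilpotent Lie groups, the answer was given by del Barco, Moroianu and Raffero \cite{dBMR}, following work on nilsolitons in \cite{BFF}. Apart from two exceptional Lie algebras, every left-invariant metric comes from a coclosed G$_2$-structure, whereas the metrics coming from purely coclosed ones satisfy explicit algebraic conditions. The nilpotent Lie algebras of higher step carrying purely coclosed structures were determined in \cite{BGM,BP}.

Without symmetry, the basic result is the $h$-principle of Crowley and Nordstr\"om \cite{CN}: every G$_2$-structure on a closed manifold is homotopic to a coclosed one. This gives no control on the metric. Indeed, once the metric is fixed, $\d\psi=0$ becomes a system of 21 equations for 7 unknown functions, and we will see that for a generic metric it has no smooth solution, even locally.

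\smallskip

In this paper, we show that this system can nevertheless be solved for \emph{every} metric in a H\"older class. Throughout, $M$ is a closed connected spin 7-manifold, metrics denoted by $g$ are smooth, and a continuous G$_2$-structure is called coclosed if $\d\psi=0$ in the sense of distributions. A 4-form $\beta$ on $(M,g)$ acts on spinors by Clifford multiplication as a symmetric endomorphism $\beta\cdot$. We write $\beta\cdot<1$, resp.\ $\beta\cdot\le1$, if all its eigenvalues satisfy this inequality at every point. Finally, we put $\alpha_0\coloneqq\frac1{5000}$.

\begin{theorem}\label{thA}
Let $g$ be any Riemannian metric on $M$, let $\f_0$ be any $\G_2$-structure, and let $\beta$ be a smooth closed $4$-form with $\beta\cdot<1$, for instance $\beta=0$. For every $\varepsilon>0$, there exist a $\G_2$-structure $\f$ of class $C^{\alpha_0}$, homotopic to $\f_0$, and a continuous $3$-form $\gamma$ such that
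\[
g_\f=g,\qquad *_\f\f=\beta+\d\gamma,\qquad \|\gamma\|_{C^0}<\varepsilon .
\]
In particular, every metric on $M$ is induced by a H\"older continuous coclosed $\G_2$-structure.
\end{theorem}

The condition on $\beta$ is optimal. To state this, let $\cU(g)\subset H^4(M,\R)$ be the set of classes of smooth closed forms with $\beta\cdot<1$. It is a bounded convex open neighbourhood of $0$.

\begin{corollary}\label{corB}
Fix a metric $g$ and a homotopy class of $\G_2$-structures on $M$, and let $\mathcal S$ be the set of $4$-forms of the $C^{\alpha_0}$ coclosed $\G_2$-structures in this class which induce $g$.
\begin{enumerate}[$($i$)$]
\item A smooth closed $4$-form $\beta$ is a distributional limit of elements of $\mathcal S$ if and only if $\beta\cdot\le1$.
\item The image of $\mathcal S$ in $H^4(M,\R)$ contains $\cU(g)$ and is contained in its closure.
\end{enumerate}
\end{corollary}

We then turn to purely coclosed structures. Their defining spinor is harmonic, so one cannot expect to reach every metric exactly. However, every metric can be approached by them.

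\begin{theorem}\label{thC}
Let $\mathcal M$ be the space of smooth metrics on $M$, and let $\mathcal M_{\rm pc}\subset\mathcal M$ consist of those induced by a smooth purely coclosed $\G_2$-structure.
\begin{enumerate}[$($i$)$]
\item $\mathcal M_{\rm pc}$ is dense in $\mathcal M$ for the $C^{\alpha_0}$ topology. More precisely, the structure $\f$ in Theorem \ref{thA} can be chosen to be a $C^{\alpha_0}$ limit of real analytic purely coclosed $\G_2$-structures whose $4$-forms lie in the class $[\beta]$.
\item $\mathcal M_{\rm pc}$ is nowhere dense in $\mathcal M$ for the $C^\alpha$ topology, whenever $\frac12<\alpha<1$.
\end{enumerate}
\end{theorem}

Thus, in contrast with the left-invariant case, being induced by a purely coclosed G$_2$-structure imposes no closed condition on quantities which depend $C^0$-continuously on the metric, such as the volume, the diameter, the systoles or the eigenvalues of the scalar Laplacian. We also obtain the following.

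\begin{corollary}\label{corD}
Every metric on $M$ is a $C^{\alpha_0}$ limit of metrics induced by embeddings of $M$ as a minimal hypersurface in (incomplete) $8$-manifolds with holonomy contained in $\Spin(7)$.
\end{corollary}

The exponent $\alpha_0$ is certainly not optimal, and we do not determine the threshold between the two behaviours in Theorem \ref{thC}. Nor do our results address the instanton and anomaly equations of the G$_2$-Strominger system.

\smallskip

Theorem \ref{thA} is an analogue of the Nash--Kuiper theorem on isometric embeddings \cite{Nash,Kui}, and its proof is by convex integration \cite{Gro}. The decomposition into primitive metrics is Nash's, the use of mollification to gain H\"older regularity follows \cite{CDS}, and the formulation through subsolutions and a positive defect is modelled on the work of De Lellis and Sz\'ekelyhidi on the Euler equations \cite{DS}. What makes these ideas applicable here is that the constraint $g_\f=g$ says that the endomorphism $1-\psi\cdot$ has rank one, and that rotating a spinor by a covector $\xi$ changes $\psi$ by a multiple of $\xi$. Convex integration was applied to open conditions on closed stable forms by Mayther \cite{May}, and Theorem \ref{thC}\,(i) is in the spirit of Lohkamp's density theorems \cite{Loh}. For \emph{closed} G$_2$-structures the fixed-metric problem is rigid, as shown by Pindiprolu \cite{Pin}, who also uses \cite{ADH} in the way we do in Sect.~\ref{secrig}.

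\smallskip

The paper is organized as follows. Sect.~\ref{secpre} contains the algebraic preliminaries. In Sect.~\ref{secstage}, we construct the corrugations of spinor fields, and in Sect.~\ref{secproof} we iterate them to prove Theorem \ref{thA} and Corollary \ref{corB}. In Sect.~\ref{secpc}, we remove the scalar torsion, proving Theorem \ref{thC}\,(i) and Corollary \ref{corD}. The obstructions in higher regularity are discussed in Sect.~\ref{secrig}.

\section{Preliminaries on G$_2$-structures}\label{secpre}

\subsection{Basic definitions}
We refer to \cite{Bry,Joy} for the facts recalled here. At each point, a G$_2$-structure has an oriented $g_\f$-orthonormal coframe in which
\begin{equation}\label{adapted}
\begin{split}
\f&=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245},\\
\psi&=e^{1234}+e^{1256}+e^{3456}+e^{1367}+e^{1457}+e^{2357}-e^{2467}.
\end{split}
\end{equation}
The 4-forms of this type are called \emph{positive}, and they form an open set. Once an orientation is fixed, $\f=\Theta(\psi)$ for a real analytic $\mathrm{GL}^+(7,\R)$-equivariant map $\Theta$.

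There is an orthogonal splitting $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, where $\Lambda^3_1=\R\f$ and
\[
\Lambda^3_{27}=\{\gamma\mid\gamma\W\f=0,\ \gamma\W\psi=0\}.
\]
The Hodge operator gives a corresponding splitting of $\Lambda^4$, with $\Lambda^4_7=\Lambda^1\W\f$ and $|\xi\W\f|^2=4|\xi|^2$. The differential of $\Theta$ is
\begin{equation}\label{DTheta}
D\Theta_\psi(b)=*\left(\tfrac34\pi_1b+\pi_7b-\pi_{27}b\right),
\end{equation}
and variations in $\Lambda^4_7$ preserve the metric to first order.

\subsection{The spinorial description}
Let $S$ be the real spinor bundle of $(M,g)$, which has rank 8. Covectors act on it by skew-symmetric endomorphisms, with $\xi\cdot\xi\cdot=-|\xi|^2$. The map $\beta\mapsto\beta\cdot$ is an isomorphism from $\Lambda^4$ onto the trace-free symmetric endomorphisms of $S$. For a spinor $s$, we write $s^{\otimes2}$ for the endomorphism $\langle s,\cdot\rangle s$.

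The G$_2$-structures inducing $g$ and the chosen spin structure correspond to unit sections $\eta$ of $S$, up to sign. The correspondence can be expressed as
\begin{equation}\label{square}
1-\psi\cdot\;=\;8\,\eta^{\otimes2}.
\end{equation}
Indeed, the seven terms of $-\psi\cdot$ in \eqref{adapted} form, together with the identity, an abelian group of symmetric involutions. Hence $\frac18(1-\psi\cdot)$ is an orthogonal projector of trace one. Its image is a G$_2$-invariant line, so it is spanned by $\eta$.

The next observation is the source of all the flexibility in Theorem \ref{thA}.

\begin{lemma}\label{wave}
Let $\xi\neq0$ be a covector, $s$ a spinor and $\theta\in\R$. Then
\[
(e^{\theta\xi}\cdot s)^{\otimes2}-s^{\otimes2}=(\xi\W G)\cdot
\]
for a unique $3$-form $G$ with $\xi^\sharp\lrcorner\, G=0$. It depends smoothly on $(\xi,s,\theta)$ and vanishes for $\theta=0$.
\end{lemma}

\begin{proof}
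Any symmetric endomorphism can be written uniquely as $c+\beta_0\cdot+(\xi\W\beta_1)\cdot$, where $c\in\R$ and $\xi^\sharp\lrcorner\,\beta_i=0$. The first two terms commute with $\xi\cdot$, while the last one anticommutes with it. Conjugation by the orthogonal map $e^{\theta\xi}\cdot$ fixes the commuting part and preserves the space of anticommuting symmetric endomorphisms. It remains to apply this to $s^{\otimes2}$.
\end{proof}

\section{Corrugations of spinor fields}\label{secstage}

In this section, $(M,g)$ and the spin structure are fixed, and $\|\cdot\|_j$ denotes the $C^j$ norm. We begin with the usual decomposition into primitive metrics (cf.~\cite{Nash,CDS}).

\begin{lemma}\label{prim}
Let $\cK$ be a compact subset of the bundle $S^2_+T^*M$ of inner products. There exist open sets $U_1,\dots,U_m\subset M$, functions $u_k\in C^\infty(U_k)$ without critical points, and smooth functions $a_k$ on $S^2_+T^*M$ with compact support lying over $U_k$, such that
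\[
h=\sum_{k=1}^m a_k(h)^2\,\d u_k\otimes\d u_k
\]
for all $h$ near $\cK$. If $\cK$ is the image of a smooth metric, one can take $m=224$.
\end{lemma}

\begin{proof}
Let $h_0\in\cK$ lie over $x$. Choose 28 covectors whose squares form a basis of $S^2T^*_xM$. After a linear transformation, the sum of their squares is $h_0$. Extend them to differentials of local functions. The coefficients of $h$ in the resulting basis are smooth and positive for $h$ near $h_0$, so they have smooth square roots. These local decompositions can be patched using finitely many cut-off functions with $\sum\chi_i^2=1$ near $\cK$.

When $\cK$ is the image of a metric, we use cut-off functions on $M$. A fine triangulation gives a cover of $M$ by 8 open sets, each of which is a disjoint union of sets small enough for the construction above. This leads to $m=8\cdot28$.
\end{proof}

Let $s\ne0$ be a spinor and $Q$ a positive definite symmetric endomorphism at the same point. As $\xi\mapsto\xi\cdot s$ is an isomorphism onto $s^\perp$, there are a unique inner product $h(s,Q)=\sum h_{ij}e^i\otimes e^j$ and a unique spinor $w(s,Q)$ such that
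\begin{equation}\label{hw}
Q=\sum_{i,j}h_{ij}\,(e^i\cdot s)\otimes(e^j\cdot s)+s\otimes w+w\otimes s .
\end{equation}
Both depend smoothly on $(s,Q)$, and $h(s,1)=|s|^{-2}g$. The following result allows us to add a small multiple of $Q$ to $s^{\otimes2}$, modulo an exact form.

\begin{proposition}\label{stage}
Let $\cK$ be a compact set of pairs $(s,Q)$ as above. There exist $m\in\mathbb N$ and $C,\bar\delta>0$ with the following property. Let $(s,Q)$ be smooth fields with values in $\cK$, let $\Lambda\ge\max(1,\|s\|_1,\|Q\|_1)$, and let $0<\delta\le\bar\delta$. Then there are a smooth spinor field $s'$ and a smooth $3$-form $\gamma$ such that
\begin{equation}\label{stageid}
s'^{\otimes2}=s^{\otimes2}+\delta Q-\d\gamma\cdot+E,
\end{equation}
where
\begin{gather*}
\|s'-s\|_0\le C\delta^{1/2},\qquad \|E\|_0\le C\delta^{3/2},\qquad\|\gamma\|_0\le C\delta^4,\\
\|s'\|_1+\|E\|_1\le C\Lambda\,\delta^{-2m-2}.
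\end{gather*}
If $\cK$ is a small enough neighbourhood $\cK_0$ of $\{(s,1)\mid |s|^2=8\}$, then $m=224$.
\end{proposition}

\begin{proof}
All constants below are independent of $s,Q,\Lambda$ and $\delta$. Apply Lemma \ref{prim} to $h(\cK)$; for the last assertion, apply it to the metric $\frac18g$. Put
\[
N_k\coloneqq\Lambda\,\delta^{-2k-2},\qquad k=0,\dots,m.
\]
Mollifying at scale $N_0^{-1}$ in a fixed finite atlas, we obtain fields $\tilde s,\tilde Q$ with
\[
\|\tilde s-s\|_0+\|\tilde Q-Q\|_0\le C\delta^2,\qquad \|\tilde s\|_j+\|\tilde Q\|_j\le C_jN_0^{\,j}.
\]
For small $\delta$, the decomposition of Lemma \ref{prim} applies to $h\coloneqq h(\tilde s,\tilde Q)$. Write $a_k=a_k(h)$, $\xi_k=\d u_k$ and $w=w(\tilde s,\tilde Q)$. By \eqref{hw},
\begin{equation}\label{Qdec}
\tilde Q=\sum_k a_k^2\,(\xi_k\cdot\tilde s)^{\otimes2}+\tilde s\otimes w+w\otimes\tilde s,\qquad \sum_ka_k^2|\xi_k|^2=\tr h .
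\end{equation}
We define recursively
\[
s_0\coloneqq\tilde s+\delta\left(w+\tfrac12(\tr h)\,\tilde s\right),\qquad
s_k(x)\coloneqq e^{\theta_k(x,\,N_ku_k(x))\,\xi_k}\cdot s_{k-1}(x),
\]
where $\theta_k(x,t)\coloneqq\sqrt{2\delta}\,a_k(x)\sin t$, and $s_k=s_{k-1}$ outside $U_k$. By induction,
\begin{equation}\label{sk}
\|s_k-\tilde s\|_0\le C\delta^{1/2},\qquad \|s_k\|_j\le C_jN_k^{\,j}.
\end{equation}

By Lemma \ref{wave}, for each $t$ we can write
\[
F_k(x,t)\coloneqq(e^{\theta_k(x,t)\xi_k}\cdot s_{k-1})^{\otimes2}-s_{k-1}^{\otimes2}=(\xi_k\W G_k(x,t))\cdot\,,
\]
where $G_k$ is $2\pi$-periodic in $t$ and compactly supported in $U_k$. We denote averages in $t$ by a bar. The Taylor expansion in $\theta_k$ is
\[
F_k=\theta_k\left(\xi_k\cdot s_{k-1}\otimes s_{k-1}+s_{k-1}\otimes\xi_k\cdot s_{k-1}\right)
+\theta_k^2\left((\xi_k\cdot s_{k-1})^{\otimes2}-|\xi_k|^2s_{k-1}^{\otimes2}\right)+O(\delta^{3/2}).
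\]
The first term has zero average. Using \eqref{sk} in the second one, we get
\begin{equation}\label{Fbar}
\bar F_k=\delta\,a_k^2\left((\xi_k\cdot\tilde s)^{\otimes2}-|\xi_k|^2\tilde s^{\otimes2}\right)+O(\delta^{3/2}).
\end{equation}

The oscillating part of $F_k$ is almost exact. In detail, let
\[
\Gamma_k(x,t)\coloneqq\int_0^t\left(G_k(x,\tau)-\bar G_k(x)\right)\d\tau,\qquad
\gamma_k(x)\coloneqq N_k^{-1}\,\Gamma_k(x,N_ku_k(x)).
\]
The form $\Gamma_k$ is periodic in $t$, and its derivatives involving $j$ differentiations in $x$ are $O(N_{k-1}^j)$. Since
\[
\d\gamma_k=\xi_k\W(G_k-\bar G_k)+N_k^{-1}\d_x\Gamma_k
\]
and $N_{k-1}/N_k=\delta^2$, we obtain
\begin{equation}\label{step}
s_k^{\otimes2}-s_{k-1}^{\otimes2}=\bar F_k+\d\gamma_k\cdot+O(\delta^2),\qquad
\|\gamma_k\|_0\le CN_k^{-1},\qquad\|\d\gamma_k\|_1\le CN_k .
\end{equation}
On the other hand,
\begin{equation}\label{s0}
s_0^{\otimes2}=\tilde s^{\otimes2}+\delta\left(\tilde s\otimes w+w\otimes\tilde s+(\tr h)\,\tilde s^{\otimes2}\right)+O(\delta^2).
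\end{equation}

Set $s'\coloneqq s_m$ and $\gamma\coloneqq-\sum_k\gamma_k$, and define $E$ by \eqref{stageid}. Adding \eqref{s0} to the identities \eqref{step}, and using \eqref{Fbar} and \eqref{Qdec}, we find $\|E\|_0\le C\delta^{3/2}$. Every other term of \eqref{stageid} has $C^1$ norm at most $CN_m$, so the same is true for $E$. The remaining estimates are contained in \eqref{sk} and \eqref{step}.
\end{proof}

\section{Every metric is induced by a coclosed G$_2$-structure}\label{secproof}

Given a smooth closed 4-form $\psi$, not necessarily positive, and a spinor field $s$, we define their \emph{defect} as
\[
R(\psi,s)\coloneqq1-\psi\cdot-\,s^{\otimes2}.
\]
Its trace is $8-|s|^2$. By \eqref{square}, the defect vanishes exactly when $|s|^2=8$ and $\psi$ is the 4-form of the G$_2$-structure defined by $g$ and $s/\sqrt8$. Moreover, \eqref{stageid} reads
\begin{equation}\label{Rnew}
R(\psi+\d\gamma,s')=R(\psi,s)-\delta Q-E .
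\end{equation}

\begin{proof}[Proof of Theorem \ref{thA}]
After a homotopy, we can assume that $\f_0$ induces $g$. We use the spin structure determined by $\f_0$, and we let $\eta$ be its unit spinor. Since $\beta\cdot<1$, there is $c>0$ such that $R^0\coloneqq R(\beta,\sqrt c\,\eta)$ is positive definite. Let $\delta_0>0$ be smaller than the eigenvalues of $R^0$; it will be subject to further smallness conditions in Step 2, which depend only on $(M,g)$ and $\varepsilon$.

\smallskip
\noindent\emph{Step 1: making the defect small.}
Put $Q\coloneqq R^0-\delta_0$, and consider the compact set
\[
\cK=\{(s,Q_x)\mid x\in M,\ s\in S_x,\ \tfrac c2\le|s|^2\le9\}.
\]
Starting from $(\beta,\sqrt c\,\eta)$, we apply Proposition \ref{stage} $n$ times, always with this $Q$ and with $\delta=1/n$. By \eqref{Rnew}, after $j$ applications the defect is
\[
R^0-\tfrac jnQ+O(n^{-1/2}),
\]
with a constant depending only on $\cK$. Taking traces, the squared norm of the spinor is $c+\frac jn\tr Q+O(n^{-1/2})$. So, for large $n$, the pair stays in $\cK$ and the next application is legitimate. Each application moves the spinor by $O(n^{-1/2})$, and thus preserves its homotopy class as a nowhere vanishing section. The sum of the $n$ potentials is $O(n^{-3})$.

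Taking $n$ large, we obtain a smooth pair $(\psi_0,s_0)$, where $s_0$ is homotopic to $\eta$, the form $\psi_0-\beta$ has a primitive of $C^0$ norm less than $\varepsilon/2$, and
\[
\|R(\psi_0,s_0)-\delta_0\|_0\le\delta_0^{6/5}.
\]

\smallskip
\noindent\emph{Step 2: the iteration.}
From now on, $C\geq1$ is the constant of Proposition \ref{stage} for the set $\cK_0$. Let $\delta_{n+1}\coloneqq\delta_n^{5/4}$. We construct smooth pairs $(\psi_n,s_n)$ whose defects $R_n$ satisfy
\begin{equation}\label{ind}
\|R_n-\delta_n\|_0\le C\delta_n^{6/5}.
\end{equation}
Assume \eqref{ind}, and set $Q_n\coloneqq\delta_n^{-1}(R_n-\delta_{n+1})$. Then $Q_n=1+O(\delta_n^{1/5})$ and $|s_n|^2=8+O(\delta_n)$, so $(s_n,Q_n)$ takes values in $\cK_0$ if $\delta_0$ is small. Apply Proposition \ref{stage} with $\delta=\delta_n$ and
\[
\Lambda=\Lambda_n\coloneqq\max(1,\|s_n\|_1,\|Q_n\|_1).
\]
This gives $s_{n+1}$ and $\psi_{n+1}\coloneqq\psi_n+\d\gamma_n$, with $R_{n+1}=\delta_{n+1}-E_n$. As $\delta_n^{3/2}=\delta_{n+1}^{6/5}$, the estimate \eqref{ind} holds for $n+1$.

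Since $2m+2=450$ and $Q_{n+1}$ is the sum of a constant and $-E_n/\delta_{n+1}$, we have $\Lambda_{n+1}\le\Lambda_n\delta_n^{-452}$ for small $\delta_0$. From $\sum_{i\ge1}(4/5)^i=4$, it follows that
\[
\Lambda_n\le\Lambda_0\,\delta_n^{-1808},\qquad\Lambda_{n+1}\le\Lambda_0\,\delta_n^{-2260}.
\]

\smallskip
\noindent\emph{Step 3: convergence.}
By interpolation between $C^0$ and $C^1$, there is a constant $C'$, independent of $n$, such that
\[
\|s_{n+1}-s_n\|_{C^{\alpha_0}}+\|R_n\|_{C^{\alpha_0}}\le C'\,\delta_n^{\frac12(1-\alpha_0)-2260\,\alpha_0}.
\]
The exponent is positive. Therefore, $s_n$ converges in $C^{\alpha_0}$ to a spinor field $s$, and $R_n\to0$ in $C^{\alpha_0}$. Consequently, $\psi_n$ converges in $C^{\alpha_0}$ to a 4-form $\psi$ with $1-\psi\cdot=s^{\otimes2}$. This is the 4-form of a $C^{\alpha_0}$ G$_2$-structure $\f$ inducing $g$.

For small $\delta_0$, we have $\|s-s_0\|_0\le C\sum\delta_n^{1/2}<1<|s_0|$, so $\f$ is homotopic to $\f_0$. We also have $\sum\|\gamma_n\|_0\le C\sum\delta_n^4<\varepsilon/2$. Hence $\psi=\beta+\d\gamma$ as distributions, with $\gamma$ continuous and $\|\gamma\|_0<\varepsilon$.
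\end{proof}

We record for later use that $\psi$ is the $C^{\alpha_0}$ limit of the smooth closed forms $\psi_n\in[\beta]$, which are positive for large $n$.

\begin{proof}[Proof of Corollary \ref{corB}]
By \eqref{square}, every $\psi\in\mathcal S$ satisfies $\psi\cdot\le1$, and this inequality passes to distributional limits. Conversely, if $\beta$ is closed and $\beta\cdot\le1$, we apply Theorem \ref{thA} to $(1-\varepsilon)\beta$ and let $\varepsilon\to0$. This proves (i).

The first inclusion in (ii) is part of Theorem \ref{thA}. For the second one, the heat operator provides smooth closed forms in $[\psi]$ which converge uniformly to a given $\psi\in\mathcal S$. Hence $(1-\varepsilon)[\psi]\in\cU(g)$ for every $\varepsilon\in(0,1)$.
\end{proof}

The boundary of $\cU(g)$ does behave differently from its interior.

\begin{example}
Let $\f_0$ be torsion-free, with metric $g$ and 4-form $\psi_0$. If $\psi\in[\psi_0]$ is the 4-form of a continuous coclosed G$_2$-structure inducing $g$, then
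\[
\int_M\langle\psi,\psi_0\rangle\vol=\int_M\psi\W\f_0=7\,\mathrm{Vol}(M).
\]
Since $|\psi|^2=|\psi_0|^2=7$, this forces $\psi=\psi_0$. On the other hand, for $0\le t<1$ the class $t[\psi_0]$ contains infinitely many such forms, in every homotopy class.
\end{example}

\begin{example}
The nilpotent Lie algebras $\mathfrak n_{7,2,A}$ and $\mathfrak n_{7,2,B}$ carry no coclosed G$_2$-structures \cite{BFF,dBMR}. By Theorem \ref{thA}, every invariant metric on the corresponding nilmanifolds is nevertheless induced by a non-invariant, H\"older continuous one.
\end{example}

\section{Metrics induced by purely coclosed G$_2$-structures}\label{secpc}

The aim of this section is to remove the scalar torsion by a perturbation which hardly changes the metric.

\begin{proposition}\label{pure}
Let $\psi$ be the $4$-form of a smooth coclosed $\G_2$-structure on $M$, and let $0<\alpha<\frac12$. Then $\psi$ is a $C^\alpha$ limit of $4$-forms in $[\psi]$ defining real analytic purely coclosed $\G_2$-structures.
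\end{proposition}

We first produce a prescribed amount of scalar torsion by fast oscillations, and then we adjust their amplitude by solving a scalar elliptic equation.

\subsection{The scalar torsion operator}
Let $\f$, $g$, $\vol$ and $\nabla$ be the 3-form, metric, volume form and Levi-Civita connection determined by $\psi$. For a positive 4-form $\psi'$, with $\f'=\Theta(\psi')$, define the function $H(\psi')$ by
\[
\f'\W\d\f'=H(\psi')\vol .
\]
Wedging with $\f'$ annihilates the components $\Lambda^3_1$ and $\Lambda^3_{27}$ determined by $\f'$. Thus, \eqref{DTheta} gives
\begin{equation}\label{H}
H(\psi')=\sum_j\sigma_{\psi'}(e^j,\nabla_{e_j}\psi'),\qquad
\sigma_{\psi'}(\xi,b)\vol\coloneqq\langle\f'\W\xi,b\rangle_{\psi'}\vol_{\psi'} .
\end{equation}
In particular,
\begin{equation}\label{symb}
\sigma_\psi(\xi,\zeta\W\f)=-4\langle\xi,\zeta\rangle .
\end{equation}
We write $\sigma'[b]$ for the derivative of $\psi'\mapsto\sigma_{\psi'}$ at $\psi$ in the direction $b$.

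For a covector $\xi\ne0$, let
\[
W_\xi\coloneqq\{\gamma\in\Lambda^3_{27}\mid\xi^\sharp\lrcorner\,\gamma=0\}.
\]
This is the 12-dimensional space of primitive real forms of type $(2,1)+(1,2)$ for the $\SU(3)$-structure induced on $\xi^\perp$. It is preserved by the Hodge operator $*_6$ of $\xi^\perp$, and so $\xi\W W_\xi\subset\Lambda^4_{27}$.

\begin{lemma}\label{null}
Let $\gamma,\gamma_1,\gamma_2\in W_\xi$.
\begin{enumerate}[$1)$]
\item $\sigma_\psi(\xi,\xi\W\gamma)=0$, and $\sigma'[b](\xi,\xi\W\gamma)=0$ for every $b\in\Lambda^4_7$.
\item If $B(t)=\xi\W(\cos t\,\gamma_1+\sin t\,\gamma_2)$, the average of $\sigma'[B(t)](\xi,\dot B(t))\vol$ over a period is $-|\xi|^2\,\xi\W\gamma_1\W\gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For every 3-form $\chi$, we have $\langle\chi\W\xi,\xi\W\gamma\rangle=-|\xi|^2\langle\chi,\gamma\rangle$, which vanishes if $\chi\in\Lambda^3_1\oplus\Lambda^3_7$. We take $\chi=\f$ for the first identity. For the second one we take $\chi=*b$, recalling that $b$ preserves the metric to first order.

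2) On the tangent space, consider the forms $\psi_\lambda=\psi+\lambda B(\xi(x))$. By \eqref{H}, the expression to be averaged is the coefficient of $\lambda^2$ in $\Theta(\psi_\lambda)\W\d\Theta(\psi_\lambda)$. Writing $\Theta(\psi_\lambda)=\f+\lambda\f_1+\lambda^2\f_2+\cdots$, this coefficient is
\[
\f\W\xi\W\dot\f_2+\f_1\W\xi\W\dot\f_1 .
\]
The first term has zero average. By \eqref{DTheta}, we have $\f_1=-*B=\pm|\xi|*_6(\cos t\,\gamma_1+\sin t\,\gamma_2)$. As $*_6$ preserves the wedge product of 3-forms, the second term equals $-|\xi|^2\xi\W\gamma_1\W\gamma_2$.
\end{proof}

\subsection{The oscillating ansatz}
Let $q$ be a smooth nowhere vanishing function on $M$. Choose finitely many small open sets $U_k$, functions $u_k\in C^\infty(U_k)$ without critical points, and functions $\chi_k$ compactly supported in $U_k$ with $\sum\chi_k^2=1$. Multiplying the $u_k$ by constants, we can assume that $|\d u_k|>|\d u_l|$ on $\operatorname{supp}\chi_k\cap\operatorname{supp}\chi_l$ whenever $k>l$.

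Let $\gamma_{k,1}$ be the product of $\chi_k$ with a nowhere vanishing section of $W_{\d u_k}$, and let $\gamma_{k,2}=\pm*_6\gamma_{k,1}$. We choose the sign and the length so that
\[
-|\d u_k|^2\,\d u_k\W\gamma_{k,1}\W\gamma_{k,2}=\chi_k^2\,q\vol .
\]
For a vector of phases $t=(t_k)$, put
\begin{gather*}
\Gamma\coloneqq\sum_k(\sin t_k\,\gamma_{k,1}-\cos t_k\,\gamma_{k,2}),\\
B_k\coloneqq\d u_k\W(\cos t_k\,\gamma_{k,1}+\sin t_k\,\gamma_{k,2}),\qquad B\coloneqq\sum_kB_k .
\end{gather*}
By Lemma \ref{null},
\begin{equation}\label{quad}
\sum_k\sigma'[B](\d u_k,\dot B_k)=q+\sum_\nu c_\nu\,e^{i\nu\cdot t}.
\end{equation}
Here, the $\nu\cdot t$ are the non-zero combinations $\pm t_k\pm t_l$, and $c_\nu$ is supported in the corresponding set $\operatorname{supp}\chi_k\cap\operatorname{supp}\chi_l$. The 1-form $\zeta_\nu\coloneqq\d(\nu\cdot u)$ does not vanish there, so we can define the real 3-form
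\[
\Gamma'\coloneqq-\sum_\nu\frac{c_\nu}{4|\zeta_\nu|^2}\,e^{i\nu\cdot t}\,\f .
\]

Let $N$ be large and $\kappa\coloneqq N^{-3/4}$. For a function $w$, with $f\coloneqq1+w$, we set
\begin{equation}\label{ansatz}
\Psi(w)\coloneqq\psi+\d\left(N^{-3/2}f\,\Gamma+N^{-2}f^2\,\Gamma'+\kappa\,w\,\f\right),
\end{equation}
where $\Gamma$ and $\Gamma'$ are evaluated at $t_k=Nu_k(x)$. Let $z(w)\coloneqq(w,\kappa^{1/2}\nabla w,\kappa\nabla^2w)$ be the rescaled 2-jet of $w$, and let $\Delta=-\tr\nabla^2$.

\begin{lemma}\label{expand}
For large $N$ and $|z(w)|\le1$, the form $\Psi(w)$ is positive and
\[
H(\Psi(w))=H(\psi)+qf^2+4\kappa\Delta w+\cE_N(x,Nu(x),z(w)),
\]
where $\cE_N(x,t,z)$ is smooth, periodic in $t$, and $O(N^{-1/8})$ together with its derivatives of order at most two.
\end{lemma}

\begin{proof}
We regard $x,t,z$ as independent variables. The symbol $O(N^{-a})$ stands for $N^{-a}$ times a function of these variables whose derivatives of each order are bounded uniformly in $N$. Each derivative falling on $w$ contributes a factor $\kappa^{-1/2}=N^{3/8}$, and each derivative falling on a phase contributes a factor $N$. Hence
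\begin{align*}
\Psi-\psi&=N^{-1/2}fB+\kappa\,\d w\W\f+O(N^{-3/4}),\\
\nabla\Psi-\nabla\psi&=N^{1/2}f\sum_k\d u_k\otimes\dot B_k
+f^2\sum_\nu\frac{c_\nu e^{i\nu\cdot t}}{4|\zeta_\nu|^2}\,\zeta_\nu\otimes(\zeta_\nu\W\f)\\
&\quad+\kappa\sum_je^j\otimes(\nabla_{e_j}\d w\W\f)+O(N^{-1/8}).
\end{align*}
In particular, $\Psi-\psi=O(N^{-3/8})$. So $\Psi$ is positive and
\[
\sigma_\Psi=\sigma_\psi+N^{-1/2}f\,\sigma'[B]+\sigma'[\kappa\,\d w\W\f]+O(N^{-3/4}).
\]
We substitute these expansions into \eqref{H}.

The term of order $N^{1/2}$ in $\nabla\Psi$ is annihilated by $\sigma_\psi$ and by $\sigma'[\kappa\,\d w\W\f]$, thanks to Lemma \ref{null}. It therefore contributes $f^2$ times \eqref{quad}, up to $O(N^{-1/4})$. The other terms of $\nabla\Psi$ are bounded, so for them we can replace $\sigma_\Psi$ by $\sigma_\psi$, up to $O(N^{-3/8})$. By \eqref{symb}, they contribute
\[
H(\psi)-f^2\sum_\nu c_\nu e^{i\nu\cdot t}+4\kappa\Delta w+O(N^{-1/8}).
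\]
The oscillating terms cancel, and the lemma follows.
\end{proof}

Observe also that $\Psi(w)-\psi$ is the sum of $\d(\kappa w\f)$, whose $C^0$ and $C^1$ norms are $O(N^{-3/8})$ and $O(1)$, and of a form for which they are $O(N^{-1/2})$ and $O(N^{1/2})$. By interpolation,
\begin{equation}\label{conv}
\Psi(w)\to\psi\quad\text{in $C^\alpha$ as $N\to\infty$, for every $\alpha<\tfrac12$,}
\end{equation}
uniformly for $|z(w)|\le1$.

\subsection{Solving the equation}

\begin{proof}[Proof of Proposition \ref{pure}]
We first apply Lemma \ref{expand} with $w=0$ and with $q$ a large negative constant. By \eqref{conv}, this reduces the problem to the case where $H(\psi)<0$ everywhere. For such a form $\psi$, we use the ansatz \eqref{ansatz} with $q\coloneqq-H(\psi)>0$. The equation $H(\Psi(w))=0$ becomes
\begin{equation}\label{eqw}
Lw=-qw^2-\cE(w),\qquad L\coloneqq4\kappa\Delta+2q,
\end{equation}
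where $\cE(w)\coloneqq\cE_N(x,Nu,z(w))$.

Let $X$ and $Y$ be the spaces $C^{2,1/10}(M)$ and $C^{0,1/10}(M)$, with the norms defined by the rescaled metric $\kappa^{-1}g$. These metrics have uniformly bounded geometry, and $4\kappa\Delta$ is four times their Laplacian. The maximum principle gives $\|w\|_0\le\|Lw\|_0/(2\min q)$. By the Schauder estimates, $L\colon X\to Y$ is then an isomorphism whose inverse is bounded independently of $N$.

In the rescaled metric, the phases $Nu_k$ have Lipschitz constants $O(N^{5/8})$. Composing with them therefore costs a factor $O(N^{1/16})$ in the norm of $Y$. By Lemma \ref{expand}, the map $\cE$ and its differential are $O(N^{-1/16})$ on a fixed small ball of $X$. It follows that, for large $N$,
\[
w\longmapsto-L^{-1}\left(qw^2+\cE(w)\right)
\]
is a contraction of a ball of radius $O(N^{-1/16})$ in $X$. Its fixed point $w$ solves \eqref{eqw}. The linearization of \eqref{eqw} at $w$ is a small perturbation of $L$, so it is elliptic and invertible. In particular, $w$ is smooth. The form $\Psi=\Psi(w)$ belongs to $[\psi]$, it defines a purely coclosed G$_2$-structure, and it is as close to $\psi$ as we wish by \eqref{conv}.

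It remains to achieve analyticity. Fix $N$, and put
\[
\Xi\coloneqq N^{-3/2}\Gamma+2N^{-2}(1+w)\Gamma'+\kappa\f .
\]
The linearization of $v\mapsto H(\Psi+\d(v\,\Xi))$ at $v=0$ is the invertible elliptic operator just considered. Endow $M$ with a compatible real analytic structure and an analytic metric. Its heat operator provides analytic forms $\Psi'$ and $\Xi'$ which are $C^\infty$-close to $\Psi$ and $\Xi$, with $\Psi'$ closed and cohomologous to $\Psi$. The implicit function theorem yields $v$, small in $C^{2,1/10}$, with $H(\Psi'+\d(v\,\Xi'))=0$. This condition is an elliptic equation for $v$ with analytic coefficients, so $v$ is analytic \cite{Mor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}\,(i)]
Apply Proposition \ref{pure}, with $\alpha=\alpha_0$, to the smooth forms $\psi_n$ constructed in Sect.~\ref{secproof}, and take a diagonal sequence. The 3-form and the metric are smooth pointwise functions of the 4-form, so they converge in $C^{\alpha_0}$ as well.
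\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By \cite[Thm.~7]{Bry2}, a real analytic coclosed G$_2$-structure on $M$ is induced on $M\times\{0\}$ by a torsion-free $\Spin(7)$-structure on $M\times(-\varepsilon,\varepsilon)$. The structures on the equidistant hypersurfaces satisfy Hitchin's equation $\partial_t\psi=\pm\d\f$ \cite{Hit}. Hence
\[
\partial_t\vol=\tfrac14\,\f\W\partial_t\psi=\pm\tfrac14\,\f\W\d\f .
\]
Thus $M\times\{0\}$ is minimal when the structure is purely coclosed, and Theorem \ref{thC}\,(i) applies.
\end{proof}

\section{Obstructions in higher regularity}\label{secrig}

\subsection{Purely coclosed structures}

\begin{proof}[Proof of Theorem \ref{thC}\,(ii)]
The spinor defining a purely coclosed G$_2$-structure is harmonic \cite[Thm.~4.6]{ACFH}. By \cite{ADH}, for each spin structure on a closed connected 7-manifold, the metrics without non-zero harmonic spinors form an open dense set in the $C^\infty$ topology. Since $M$ has finitely many spin structures, it is enough to prove that invertibility of the Dirac operator is an open condition on $\mathcal M$ in the $C^\alpha$ topology.

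Suppose that $D_g\colon H^{1/2}\to H^{-1/2}$ is invertible. Given another metric $g'$, let $b$ be the positive $g$-symmetric endomorphism with $g'(b\,\cdot,b\,\cdot)=g$. It identifies the two spinor bundles, and by \cite{BG}
\[
D_{g'}-D_g=\sum_je^j\cdot\nabla_{(b-1)e_j}+F(b)(\nabla b),
\]
where $F(b)$ is linear and depends smoothly on $b$. For $\frac12<\alpha<1$, multiplication is continuous as a map
\[
C^\alpha\times H^{-1/2}\to H^{-1/2},\qquad C^\alpha\times C^{\alpha-1}\to C^{\alpha-1},\qquad C^{\alpha-1}\times H^{1/2}\to H^{-1/2},
\]
where $C^{\alpha-1}=B^{\alpha-1}_{\infty,\infty}$. This follows from the paraproduct estimates in \cite[Sect.~2.8]{BCD}, because in each case the sum of the two exponents is positive. Therefore $D_{g'}\to D_g$ in operator norm as $g'\to g$ in $C^\alpha$, and $D_{g'}$ is invertible for $g'$ near $g$.
\end{proof}

\subsection{Coclosed structures}
We conclude by showing that Theorem \ref{thA} has no smooth counterpart.

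\begin{proposition}
There exist an integer $k$ and a residual set of metrics $g\in\mathcal M$, for the $C^\infty$ topology, such that no non-empty open subset of $M$ carries a $C^k$ coclosed $\G_2$-structure inducing $g$.
\end{proposition}

\begin{proof}
By the polynomial Poincar\'e lemma, the $k$-jets of closed 4-forms at a point of $\R^7$ form a space of dimension
\[
(35-21+7-1)\,\frac{k^7}{7!}+O(k^6)=20\,\frac{k^7}{7!}+O(k^6).
\]
The space of $k$-jets of metrics has dimension $28\,k^7/7!+O(k^6)$. The map sending the $k$-jet of a positive 4-form to the $k$-jet of its metric is semialgebraic. Hence, for large $k$, the jets of the metrics induced by coclosed structures lie in a finite union of submanifolds of codimension greater than 7. By Thom's transversality theorem, applied in a finite atlas, the $k$-jet of a generic metric avoids this set at every point.
\end{proof}

\end{document}
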